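\documentclass{article}
\usepackage{times}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\title{Succinct orbits of linear maps and regular languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\BB{\mathbb B}
\def\ZZ{\mathbb Z}
\def\NN{\mathbb N}
\def\sign{\mathop{\mathrm{sign}}}
\def\poly{\mathrm{poly}}
\begin{document}

\maketitle

\begin{abstract}
The $P_\BB$-realizability problem asks whether a regular language contains a
list of all binary words of some length, each listed once. Tarasov and Vyalyi
proved that it is Turing equivalent to the chamber hitting problem for orbits
of linear maps. One of their two reductions takes superexponential time.

We strengthen this to an equivalence under polynomial $m$-reductions. The
matching orbit problem is to hit an integer cone by the orbit of a linear map
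described by a Boolean circuit. It follows that $P_\BB$-realizability is
NEXP-hard for deterministic automata, and that it is $m$-equivalent to the
chamber hitting problem.

We also classify the variants in which each word must be listed a number of
times taken from a nonempty, ultimately periodic set $M$. If $M$ is finite and
omits $0$, the same equivalence holds. In all other cases the problem is
decidable.
\end{abstract}

\section*{Introduction}

A square rational matrix $\Phi$ and a vector $x_0$ generate the \emph{orbit}
$x_0,\Phi x_0,\Phi^2x_0,\dots$\,. In the \emph{chamber hitting problem} (CHP)
we prescribe the signs of several affine functions and ask whether some point
of the orbit has these signs. The case of one function contains two well-known
questions on linear recurrent sequences: whether a sequence has a zero (the
Skolem problem), and whether it has a negative term (the complement of the
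nonnegativity problem).

None of these problems is known to be decidable; see \cite{LOW} for the present
state of the Skolem problem, which is NP-hard \cite{BP}. Chonev, Ouaknine and
Worrell \cite{COW} solved the CHP in low dimensions and related the other cases
to open questions of number theory. For diagonalizable matrices the CHP reduces
to the nonnegativity problem \cite{KKNOW}.

Tarasov and Vyalyi \cite{TV} found a counterpart of the CHP in automata theory.
Their \emph{permutation filter} $P_\BB$ consists of the words
$\#w_1\#\dots\#w_N\#$ in which $w_1,\dots,w_N$ run through all binary words of
some length $n\geq1$ without repetition. The \emph{$P_\BB$-realizability
problem} asks whether a given automaton accepts a word of $P_\BB$. The main
theorem of \cite{TV} (Theorem~2 there) says that this problem and the CHP are
Turing equivalent. The reduction from the CHP is polynomial and gives
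NP-hardness. The converse is a chain of Turing reductions of superexponential
cost. We know of no later improvement of these results.

The present paper closes the gap between the two directions. We show that
$P_\BB$-realizability is equivalent, under \emph{polynomial $m$-reductions}, to
the succinct form of the integer cone hitting problem of \cite{TV}. In this
form the matrix has exponential order and is given by a circuit, while the cone
is written out explicitly (Theorem~\ref{main}). This has three consequences.
The Turing equivalence of \cite{TV} becomes an $m$-equivalence with explicit
time bounds (Theorem~\ref{CHPthm}). The lower bound rises from NP to NEXP
(Theorem~\ref{NEXPthm}). Finally, the problem has the same complexity for
deterministic and for nondeterministic automata.

The last point should be compared with the closest related problem,
\emph{existential length universality}: does an automaton accept all words of
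some length? Gawrychowski, Lange, Rampersad, Shallit and Szyku{\l}a
\cite{GLRSS} proved it NEXP-complete for nondeterministic automata and
NP-complete for deterministic ones. Their theorem readily gives NEXP-hardness
of $P_\BB$-realizability for nondeterministic automata. It does not give it for
deterministic automata, which are the setting of \cite{TV}.

Our proofs work for all filters in which the multiplicities of the blocks are
restricted to a finite set of positive integers. For the remaining ultimately
periodic sets of multiplicities we prove decidability (Theorem~\ref{decid}).
Two such cases, the injective and the surjective filter, were solved in
\cite{TV}. We do not settle the decidability of the CHP itself.

The paper is arranged as follows. Section~\ref{orbits} defines the hitting
problems, and Section~\ref{filters} states the results. In Section~\ref{down}
we reduce succinct orbits to deterministic automata. The main point there is
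that a counting argument makes a small automaton accept only correct
computations of an exponentially larger one. In Section~\ref{up} we construct
the converse reduction. It rests on the observation that the way an automaton
reads the blocks can be summarized by polynomially many thresholds.
Section~\ref{toCHP} passes from integer cones to chambers, and
Section~\ref{variants} treats the decidable filters.

\section{Orbits and succinct linear maps}\label{orbits}

We write $\BB=\{0,1\}$ and $\NN=\{0,1,2,\dots\}$. The \emph{integer cone}
$\NN(v_1,\dots,v_r)$ is the set of linear combinations of the vectors $v_i$
with coefficients in $\NN$. The $j$th coordinate of $v_i$ is $v_{ij}$. Numbers
are written in binary, and $\poly$ stands for a polynomial in the input length.

\medskip
\textbf{Chamber hitting problem} (CHP).

{\sc INPUT:} a rational square matrix $\Phi$; a rational vector $x_0$; rational
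affine functions $h_1,\dots,h_m$; a sign pattern $s\in\{0,\pm1\}^m$.

{\sc OUTPUT:} `yes' iff there is $n\in\NN$ such that
$\sign h_j(\Phi^nx_0)=s_j$ for all $j$.

\medskip
A \emph{system} of order $D$ with $d$ outputs is a triple $(\Phi,x_0,H)$ of
integer matrices of sizes $D\times D$, $D\times1$ and $d\times D$. A
\emph{succinct system} has order $2^k$ and is given by three Boolean circuits.
Each circuit takes the position of an entry and returns that entry in binary.

\medskip
\textbf{Succinct integer cone hitting problem} (SIHP).

{\sc INPUT:} a succinct system $(\Phi,x_0,H)$ with $d$ outputs; an explicit
list of vectors $v_0,v_1,\dots,v_r\in\ZZ^d$.

{\sc OUTPUT:} `yes' iff $H\Phi^nx_0\in v_0+\NN(v_1,\dots,v_r)$ for some
$n\in\NN$.

\medskip
If $\Phi$ and $x_0$ are written out and $H$ is the identity, we get the
\emph{integer cone hitting problem} (IHP) of \cite{TV}. For $d=1$, $r=0$ and
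$v_0=0$ we get the \emph{succinct Skolem problem}.

To construct a succinct system it suffices to index the coordinates by strings
of polynomial length and to compute each entry in polynomial time. Unused
indices get zero entries, and the algorithm is converted to circuits in the
usual way.

\begin{prop}\label{easy}
The \textup{CHP} is $m$-reducible to the \textup{SIHP} in polynomial time. The
\textup{SIHP} is $m$-reducible to the \textup{IHP} in time $2^{\poly}$.
\end{prop}
\begin{proof}
Given an instance of the CHP, append a coordinate that is constantly $1$. The
functions $h_j$ become the rows of a matrix $H$. Multiply $\Phi$, $x_0$ and $H$
by positive integers to clear denominators; the signs of $H\Phi^nx_0$ do not
change. An integer vector has sign pattern $s$ iff it lies in
$s+\NN(s_1e_1,\dots,s_me_m)$, where $e_j$ are the unit vectors.

For the second claim write out the map $(x,y)\mapsto(\Phi x,H\Phi x)$ and start
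from $(x_0,Hx_0)$. Take the shift $(0,v_0)$ and the generators $(\pm e_i,0)$
and $(0,v_i)$.
\end{proof}

\begin{prop}\label{normal}
An instance of the \textup{SIHP} can be replaced in polynomial time by an
equivalent one in which $v_0=0$ and $|v_{ij}|\leq2$ for all $i,j$.
\end{prop}
\begin{proof}
A constant coordinate lets us absorb $v_0$ into $H$. Now suppose that all
$|v_{ij}|<2^e$. In the equations $(H\Phi^nx_0)_j=\sum_ia_iv_{ij}$ replace each
unknown $a_i$ by unknowns $a_{i,0},\dots,a_{i,e-1}$ subject to
$0=a_{i,l+1}-2a_{i,l}$. By the binary expansion of $|v_{ij}|$, the term
$a_iv_{ij}$ is a combination of the $a_{i,l}$ with coefficients $0,\pm1$. The
new equations correspond to new zero rows of $H$.
\end{proof}

The standard interleaving of sequences will replace repeated oracle calls.

\begin{prop}\label{interleave}
Let $(\Phi_\kappa,y_\kappa,H_\kappa)$, $0\leq\kappa<K$, be systems of order $D$
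with $d$ outputs. There is a system $(\Phi,x_0,H)$ of order $K^2D$ such that
$$
H\Phi^{Kn+\kappa}x_0=H_\kappa\Phi_\kappa^ny_\kappa
\qquad(n\in\NN,\ 0\leq\kappa<K).
$$
Each of its entries is $0$, $1$ or an entry of a given system, and is found
from its position in polynomial time.
\end{prop}
\begin{proof}
Take copies of $\ZZ^D$ indexed by pairs $(\kappa,\rho)$ with
$0\leq\kappa,\rho<K$. The map $\Phi$ sends the copy $(\kappa,\rho)$ identically
to $(\kappa,\rho+1)$ for $\rho<K-1$, and it sends $(\kappa,K-1)$ to
$(\kappa,0)$ by $\Phi_\kappa$. The vector $x_0$ has $y_\kappa$ in the copy
$(\kappa,0)$ and is zero elsewhere. The map $H$ acts as $H_\kappa$ on the copy
$(\kappa,\kappa)$ and as zero on the other copies. At time $Kn+\rho$ the copy
$(\kappa,\rho)$ holds $\Phi_\kappa^ny_\kappa$, and all copies with another
second index hold zero.
\end{proof}

\section{Hitting problems and block filters}\label{filters}

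A \emph{block word of rank} $n\geq1$ is a word $\#w_1\#w_2\#\dots\#w_N\#$ with
$N\geq1$ and all \emph{blocks} $w_i$ in $\BB^n$. For $M\subseteq\NN$, the
filter $F_M$ consists of the block words in which every word of $\BB^n$, where
$n$ is the rank, occurs as a block a number of times belonging to $M$. Thus
$F_{\{1\}}=P_\BB$. The injective and the surjective filters of \cite{TV} are
$F_{\{0,1\}}$ and $F_{\{1,2,3,\dots\}}$.

The \emph{$F_M$-realizability problem} asks whether a given finite automaton
accepts a word of $F_M$. The set $M$ is fixed and is not a part of the input.

\begin{theorem}\label{main}
Let $M$ be a nonempty finite set of positive integers, for instance $M=\{1\}$.
The following problems are equivalent under polynomial $m$-reductions:
\begin{itemize}
\item[\textup{(i)}] $F_M$-realizability for deterministic automata;
\item[\textup{(ii)}] $F_M$-realizability for nondeterministic automata;
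\item[\textup{(iii)}] the \textup{SIHP}.
\end{itemize}
\end{theorem}

Problem (i) is a special case of (ii). We reduce (iii) to (i) in
Section~\ref{down} and (ii) to (iii) in Section~\ref{up}. The next statement
contains the main theorem of \cite{TV}; it is proved in Section~\ref{toCHP}.

\begin{theorem}\label{CHPthm}
For $M$ as in Theorem~\textup{\ref{main}}, the $F_M$-realizability problem and
the \textup{CHP} are $m$-equivalent. The reduction from the \textup{CHP} takes
polynomial time. The reduction to the \textup{CHP} takes time $2^{2^{\poly}}$
and produces polynomially many affine functions. There is also an
$m$-reduction to the \textup{IHP} in time $2^{\poly}$.
\end{theorem}

\section{Polynomial reduction of the SIHP to\\ the $F_M$-realizability problem}
\label{down}

Let us first describe the idea. As in \cite{TV}, we write each coordinate of
$H\Phi^nx_0$ as a difference of two numbers of computations of an automaton,
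and we compare such numbers by grouping blocks together. In our case the
automaton has exponentially many states. So its computations are written out in
full inside the blocks.

A small deterministic automaton can verify a specified kind of error in such a
block. This is the classical device of \cite{Kozen}. It cannot verify that
there is no error. But the total number of correct computations is known, so we
issue exactly that many tokens. Every block must either display an error or
spend a token. The correct blocks then spend all the tokens, and no incorrect
block can pass as correct.

Fix an instance of the SIHP in the form of Proposition~\ref{normal}. Index the
coordinates by $0,\dots,2^k-1$ and the rows of $H$ by $1,\dots,d$. Padding with
zeros, we may assume that $d$ and the absolute values of all entries of the
system are less than $2^k$.

\subsection{Histories}

Define a deterministic machine whose \emph{letters} are the pairs $(i,y)$ with
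$0\leq i,y<2^k$. Its states are \emph{start}, \emph{dead} and the pairs
$(i,\varepsilon)$ with $0\leq i<2^k$, $\varepsilon=\pm1$. The moves are as
follows.
\begin{itemize}
\item[--] From \emph{start} the letter $(i,y)$ leads to $(i,\sign(x_0)_i)$ if
$y<|(x_0)_i|$.
\item[--] From $(i,\varepsilon)$ the letter $(j,y)$ leads to
$(j,\varepsilon\sign\Phi_{ji})$ if $y<|\Phi_{ji}|$.
\item[--] All other moves lead to \emph{dead}.
\end{itemize}
Each move also has a \emph{label}. The move from $(i,\varepsilon)$ on $(j,y)$
has the label $(j,\varepsilon\sign H_{ji})$ if $1\leq j\leq d$ and
$y<|H_{ji}|$. All other moves have the label $0$. Let $\mu_T(\lambda)$ be the
number of sequences of $T$ letters whose last move has the label $\lambda$.

By induction on $n$, the number of sequences of $n+1$ letters leading to
$(i,+1)$, minus the number leading to $(i,-1)$, is $(\Phi^nx_0)_i$. Counting
one more move gives
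\begin{equation}\label{mu}
(H\Phi^nx_0)_j=\mu_{n+2}(j,+1)-\mu_{n+2}(j,-1).
\end{equation}

Encode the states by bit strings, with \emph{start} encoded by zeros. One move
is computed by a circuit of polynomial size with gates of fan-in at most~2. Its
inputs are the current state and the $2k$ bits of the letter. Its output gates
give the next state and, for each label $\lambda$, a bit indicating whether the
move has that label.

The \emph{record} of a move consists of the $2k$ bits of the letter followed by
the values of all gates in topological order. Let $L$ be its length. By adding
constant gates we keep $L$ polynomial and ensure that
\begin{equation}\label{L}
2^L\geq4^k+2r^2(d\,4^k)^{2d+1}.
\end{equation}
A \emph{history} is the concatenation of the records of the moves made on a
sequence of letters. There are exactly $4^{kT}$ histories of length $LT$.

Cut each word of $(\BB^L)^+$ into segments of length $L$, and define the
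following subsets of $(\BB^L)^+$.
\begin{itemize}
\item[--] For $2k<p\leq L$, the language $B_p$ consists of the words having a
segment whose $p$th bit differs from the value of the corresponding gate on its
arguments. Arguments that are bits of the current state are read from the
next-state gates of the preceding segment, or are zero in the first segment.
Other arguments are read from the same segment.
\item[--] The language $C_\lambda$ consists of the words whose last segment has
$1$ at the indicator of the label $\lambda$.
\item[--] The language of \emph{tokens} is $Z=(\BB^{2k}0^{L-2k})^+$.
\end{itemize}
Each of these languages has a deterministic automaton with $O(L)$ states, which
stores the position modulo $L$ and a bounded number of bits.

A word of $\BB^{LT}$ is a history iff it lies in no $B_p$, since the gate
conditions determine the remaining bits one by one from the letter bits. Every
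history lies in exactly one $C_\lambda$, and $C_\lambda$ contains
$\mu_T(\lambda)$ histories of length $LT$. There are $4^{kT}$ tokens of length
$LT$.

\subsection{The automaton}

We use \emph{rules} named $\mathrm{bad}_p$ ($2k<p\leq L$),
$\mathrm{count}_\lambda$ (one for each label), $\mathrm{gen}_i$
($1\leq i\leq r$) and $\mathrm{cancel}_j$ ($1\leq j\leq d$). Choose distinct
binary \emph{tags} of a common logarithmic length $\ell$:
$$
\mathsf h,\quad\mathsf z,\quad\mathsf e,\quad
\mathsf p_j^+,\ \mathsf p_j^-\ (1\leq j\leq d),\quad
\mathsf s_\tau\ (\tau\text{ a rule}).
$$
The languages $P_j^\pm=\mathsf p_j^\pm\BB^*$ are called \emph{pools}. Each rule
is a list of languages:
$$
\begin{array}{ll}
\mathrm{bad}_p:&\mathsf hB_p;\\[2pt]
\mathrm{count}_0:&\mathsf hC_0,\ \mathsf zZ;\\[2pt]
\mathrm{count}_{(j,\pm1)}:&\mathsf hC_{(j,\pm1)},\ \mathsf zZ,\ P_j^\pm;\\[2pt]
\mathrm{gen}_i:&\text{for each $j$, $\max(v_{ij},0)$ copies of $P_j^-$}\\
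&\text{and $\max(-v_{ij},0)$ copies of $P_j^+$};\\[2pt]
\mathrm{cancel}_j:&P_j^+,\ P_j^-.
\end{array}
$$
Let $W$ be the set of binary words that lie neither in $\mathsf h\BB^*$, nor in
$\mathsf zZ$, nor in a pool.

Put $s=\min M$ and $t=\max M$. For $X\subseteq\BB^*$, a \emph{packet} for $X$
is a word of the language
$$
[X]=(0X\#)^s\,(1\BB^*\#)^t .
$$
An \emph{application} of a rule $\tau$ with the list $X_1,\dots,X_l$ is a word
of $R_\tau=[\mathsf s_\tau\BB^*][X_1]\cdots[X_l]$. The reduction outputs an
automaton for
\begin{equation}\label{R}
R=\#\Big(\bigcup_\tau R_\tau\Big)^*\,[\mathsf e\,\BB^L(\BB^L)^+]\,[W]^*.
\end{equation}

A deterministic automaton for $R$ can be built in polynomial time. At the
beginning, and after each application, the tag in the next block tells it which
rule is applied or that the final part of~\eqref{R} begins. It then runs a fixed
list of deterministic automata of polynomial size, passing to the next one at
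each $\#$. So the following lemma completes the reduction.

\begin{lemma}\label{correct}
$R\cap F_M\neq\varnothing$ iff $H\Phi^nx_0\in\NN(v_1,\dots,v_r)$ for some
$n\in\NN$.
\end{lemma}
\begin{proof}
Take a word in $R\cap F_M$. The packet with the tag $\mathsf e$ shows that its
rank is $1+\ell+LT$ for some $T\geq2$. Suppose it has $\Pi$ packets. Then
$s\Pi$ blocks begin with $0$ and $t\Pi$ blocks begin with $1$. All
multiplicities lie between $s$ and $t$, so
$$
s\Pi\geq s\,2^{\ell+LT},\qquad t\Pi\leq t\,2^{\ell+LT}.
$$
Hence $\Pi=2^{\ell+LT}$, and every block beginning with $0$ occurs exactly $s$
times. From now on we look only at these blocks and omit the leading $0$.

Words of $\mathsf zZ$ occur only in applications of the count rules, $s$ in
each application. Therefore the count rules are applied $4^{kT}$ times in
total. These applications have $s\,4^{kT}$ places for words with the tag
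$\mathsf h$. If $z$ is a history, then $\mathsf hz$ can occur only in these
places, because it lies neither in $W$ nor in any $\mathsf hB_p$. The words
$\mathsf hz$ with $z$ a history have $s\,4^{kT}$ occurrences, so they fill all
the places. It follows that $\mathrm{count}_\lambda$ is applied exactly
$\mu_T(\lambda)$ times.

Let $\mathrm{gen}_i$ be applied $a_i$ times and $\mathrm{cancel}_j$ be applied
$c_j$ times. The words of each pool fill exactly $2^{LT}$ packets. Thus
\begin{align*}
\mu_T(j,+1)+\sum_ia_i\max(-v_{ij},0)+c_j&=2^{LT},\\
\mu_T(j,-1)+\sum_ia_i\max(v_{ij},0)+c_j&=2^{LT}.
\end{align*}
Subtracting and using~\eqref{mu}, we get $H\Phi^{T-2}x_0=\sum_ia_iv_i$.

Conversely, let $H\Phi^nx_0=\sum_ia_iv_i$ with $a_i\in\NN$, and put $T=n+2$. We
use a theorem of Papadimitriou \cite{Pap81}: if a system of $d$ linear equations
in $r$ unknowns has integer coefficients and right-hand sides of absolute value
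at most $A$, and has a solution in $\NN^r$, then it has one with entries at most
$r(dA)^{2d+1}$. By~\eqref{mu} we can take $A=4^{kT}$. So we assume that
$a_i\leq r(d\,4^{kT})^{2d+1}$.

We now distribute the words of $\BB^{\ell+LT}$ among applications of rules,
using each word once. For each history $z$, apply the count rule of its label
to $\mathsf hz$, a new token and, if the rule requires it, a new pool word. For
each other $z\in\BB^{LT}$, apply a suitable rule $\mathrm{bad}_p$ to
$\mathsf hz$. Apply $\mathrm{gen}_i$ exactly $a_i$ times to new pool words. The
number of words taken from one pool is at most
$$
4^{kT}+2r^2(d\,4^{kT})^{2d+1}\leq\big(4^k+2r^2(d\,4^k)^{2d+1}\big)^T\leq2^{LT}
$$
by~\eqref{L}, so the pools are large enough. By~\eqref{mu} equally many words
have been taken from $P_j^+$ and from $P_j^-$. Use up the rest of these two
pools with $\mathrm{cancel}_j$.

No rule $\tau$ is applied more than $2^{LT}$ times, so its applications can
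begin with distinct words tagged $\mathsf s_\tau$. After all applications put
one word tagged $\mathsf e$, and then all the unused words; these lie in $W$.
Finally, replace each word $u$ of the resulting list by the packet
$(0u\#)^s(1u\#)^t$ and prefix $\#$. We obtain a word of $R$ in which every word
of $\BB^{1+\ell+LT}$ occurs $s$ or $t$ times.
\end{proof}

\subsection{NEXP-hardness}

\begin{theorem}\label{NEXPthm}
For $M$ as in Theorem~\textup{\ref{main}}, the $F_M$-realizability problem for
deterministic automata is \textup{NEXP}-hard. In particular, the
$P_\BB$-realizability problem is not in \textup{NP}.
\end{theorem}
\begin{proof}
The second claim follows from the first and the nondeterministic time hierarchy
theorem. By the reduction just constructed, it suffices to prove that the
succinct Skolem problem is NEXP-hard. We use the encoding of truth assignments
by residues modulo primes from \cite{SM,BP}. It was applied on the exponential
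scale in \cite{GLRSS}.

We start from the NEXP-complete problem Succinct 3SAT
\cite[Ch.~20]{PapBook}. Its input is a circuit that maps the number $c<2^k$ of
a clause to its three literals; the variables are also numbered below $2^k$. By
Ingham's theorem \cite{Ingham} there is a constant $i_0$ such that each of the
disjoint intervals
$$
J_i=\big[(i+i_0)^3,(i+i_0+1)^3\big),\qquad i\in\NN,
$$
contains a prime.

Index the coordinates by tuples $(c,q_1,q_2,q_3,r_1,r_2,r_3)$ such that, for
$l=1,2,3$, the number $q_l$ is a prime in the interval of the $l$th variable of
the clause $c$, and $0\leq r_l<q_l$. These tuples are recognized in polynomial
time \cite{AKS}. Let $\Phi$ permute the basis by adding $1$ to each $r_l$ modulo
$q_l$. Let $x_0$ be the indicator of $r_1=r_2=r_3=0$. Let the row $H$ indicate
the tuples for which all three literals of $c$ are false when the variable in
the $l$th literal is given the value `$r_l=0$'. Then $H\Phi^nx_0$ counts the
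quadruples $(c,q_1,q_2,q_3)$ for which the values `$q_l$ divides $n$' falsify
the clause $c$.

Suppose that $H\Phi^nx_0=0$. Choose one prime in each $J_i$, and make the $i$th
variable true iff this prime divides $n$. This assignment satisfies all clauses.
Conversely, given a satisfying assignment, let $n$ be the product of all primes
in the intervals of the true variables. Then $H\Phi^nx_0=0$.
\end{proof}

\section{Polynomial reduction of\\ the $F_M$-realizability problem to the SIHP}
\label{up}

Let $\mathcal A$ be a nondeterministic automaton without empty moves. Let $Q$ be
its state set, and let $Q_s$ and $Q_a$ be the sets of its initial and accepting
states. Put $E=Q\times Q$.

The \emph{type} $f(u)\subseteq E$ of a word $u$ is the set of pairs $(p,q)$ such
that $u$ can take $\mathcal A$ from $p$ to $q$. We compose relations from left
to right, so $f(uu')=f(u)f(u')$. Let $G$ be the set of all subsets of $E$. We
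identify it with $\{0,\dots,2^{|E|}-1\}$.

Following \cite{TV}, let $\nu_n(g)$ be the number of words of type $g$ in
$\BB^n$. Then
\begin{equation}\label{Psi}
\nu_{n+1}=\Psi\nu_n,\qquad\text{where }
\Psi_{g'g}=|\{b\in\BB: g'=gf(b)\}|.
\end{equation}
The entries of $\Psi$ and of $\nu_1$ are computable in polynomial time.

The reduction of \cite{TV} goes on to consider walks in a Cayley graph of
exponential size, with one unknown for each type. We show that polynomially many
unknowns suffice once a short string has been guessed.

\begin{lemma}\label{systems}
One can compute in polynomial time a number $\ell$ in unary and an integer matrix
$V$ with the following property. For $\kappa\in\BB^\ell$ there are integer
matrices $H_\kappa$, whose entries are computable in polynomial time from
$\mathcal A$, $\kappa$ and their position, such that for every $n\geq1$ the
automaton $\mathcal A$ accepts a word of $F_M$ of rank $n$ iff the system
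$$
Vz=H_\kappa\begin{pmatrix}\nu_n\\1\end{pmatrix}
$$
has a solution in nonnegative integers for some $\kappa$.
\end{lemma}

The reduction follows at once from this lemma. Apply
Proposition~\ref{interleave} to the $2^\ell$ systems
$\big(\Psi\oplus1,(\nu_1,1),H_\kappa\big)$. The result is a succinct system.
Take $v_0=0$, and take the columns of $V$ as the generators of the cone. This
instance of the SIHP is positive iff $\mathcal A$ accepts a word of $F_M$. So
Lemma~\ref{systems} completes the proof of Theorem~\ref{main}.

\subsection{Assignments and thresholds}

Regard $E$ as the edge set of the complete digraph with loops on $Q$. An edge is
\emph{available} for a type $g$ if it belongs to $gf(\#)$. Let $Q_0$ be the set
of states reachable from $Q_s$ by reading $\#$. The word $\#w_1\#\dots\#w_N\#$
is accepted iff there is a walk of length $N$ from $Q_0$ to $Q_a$ whose $i$th
edge is available for $f(w_i)$ for every $i$.

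We describe the edge multiplicities of walks by flow equations, in the standard
way (cf.\ \cite{SSMH}). A \emph{frame} is a triple $(p,q,\Gamma)$ such that
$p\in Q_0$, $q\in Q_a$, $\varnothing\neq\Gamma\subseteq E$, and all edges of
$\Gamma$ lie in the weakly connected component of $p$ in $(Q,\Gamma)$. A vector
$c\in\NN^E$ \emph{fits} this frame if its support is $\Gamma$ and
\begin{equation}\label{flow}
\sum_{u'\in Q}c_{(u,u')}-\sum_{u'\in Q}c_{(u',u)}=[u=p]-[u=q]
\qquad(u\in Q).
\end{equation}
In this section square brackets denote the truth value, $0$ or $1$. By Euler's
theorem, $c$ is the vector of edge multiplicities of a nonempty walk from $Q_0$
to $Q_a$ iff it fits some frame.

An \emph{option} is a vector in $\NN^E$ whose sum of coordinates belongs to $M$.
It is \emph{available} for $g$ if all edges in its support are. Number the
options $o_1,\dots,o_m$. Their number $m\leq(|E|+1)^{\max M}$ is polynomial. An
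\emph{assignment} of rank $n$ is a map $\sigma\colon\BB^n\to\{1,\dots,m\}$ such
that $o_{\sigma(w)}$ is available for $f(w)$ for every $w$. Put
$c(\sigma)=\sum_wo_{\sigma(w)}$.

\begin{prop}\label{assign}
The automaton $\mathcal A$ accepts a word of $F_M$ of rank $n$ iff $c(\sigma)$
fits a frame for some assignment $\sigma$ of rank $n$.
\end{prop}
\begin{proof}
Given an accepting walk, assign to $w$ the option that counts the edges on which
$w$ is read. Conversely, take a walk with edge multiplicities $c(\sigma)$. Label
the traversals of each edge $e$ by words so that $w$ is used
$(o_{\sigma(w)})_e$ times. Reading the labels along the walk gives an accepted
word of $F_M$.
\end{proof}

A \emph{table} is a family $\theta=(\theta_{ij})_{1\leq i<j\leq m}$ of elements
of $G$. A type is \emph{special} if it is an entry of the table, and
\emph{ordinary} otherwise. We say that $i$ \emph{wins} for an ordinary type $g$
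if $o_i$ is available for $g$ and, for every other $o_j$ available for $g$,
$$
g<\theta_{ij}\quad\text{if }i<j,\qquad\qquad g>\theta_{ji}\quad\text{if }j<i.
$$
There is at most one winner, since two winners $i<j$ would give
$g<\theta_{ij}<g$. An assignment $\sigma$ \emph{follows} the table if
$\sigma(w)$ wins for $f(w)$ whenever $f(w)$ is ordinary.

The next proposition is the key step. Its proof is an exchange argument of the
kind familiar from transportation problems.

\begin{prop}\label{threshold}
For every assignment $\sigma$ there is an assignment $\sigma'$ of the same rank
that follows some table and satisfies $c(\sigma')=c(\sigma)$.
\end{prop}
\begin{proof}
Consider the assignments that use each option as many times as $\sigma$ does.
Among them choose $\sigma'$ maximizing the integer $\sum_wf(w)\cdot\sigma'(w)$.
Clearly $c(\sigma')=c(\sigma)$.

Fix $i<j$. Among the words for whose types both $o_i$ and $o_j$ are available,
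let $X$ consist of those with $\sigma'(w)=i$, and let $Y$ consist of those with
$\sigma'(w)=j$. If $w\in X$ and $w'\in Y$, then exchanging the values of
$\sigma'$ at $w$ and $w'$ gives another assignment of the kind considered. The
exchange changes the sum by $(f(w)-f(w'))(j-i)$. Hence $f(w)\leq f(w')$.

Put $\theta_{ij}=\max_{w\in X}f(w)$, or $\theta_{ij}=0$ if $X$ is empty. Then
$f\leq\theta_{ij}$ on $X$ and $f\geq\theta_{ij}$ on $Y$. For words of ordinary
type these inequalities are strict. As this holds for all pairs $i<j$, the
assignment $\sigma'$ follows $\theta$.
\end{proof}

\subsection{Proof of Lemma~\ref{systems}}

Let $\kappa$ encode a frame $(p,q,\Gamma)$ together with a table $\theta$. A
polynomial number $\ell$ of bits is enough. List the entries of the table as
$\gamma_1,\dots,\gamma_J$, where $J=\binom m2$.

Put $\beta_l=\nu_n(\gamma_l)$ if $\gamma_l$ does not occur earlier in the list,
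and $\beta_l=0$ otherwise. For $1\leq i\leq m$, let $\alpha_i$ be the sum of
$\nu_n(g)$ over the ordinary types $g$ for which $i$ wins. Let $\alpha_0$ be the
same sum over the ordinary types with no winner. Consider the following system
in the unknowns $y_{li}\in\NN$ and $c\in\NN^E$:
\begin{equation}\label{ILP}
\left\{
\begin{aligned}
&0=\alpha_0,\\
&\textstyle\sum_iy_{li}=\beta_l&&(1\leq l\leq J),\\
&y_{li}\leq[o_i\text{ is available for }\gamma_l]\,\beta_l
 &&(1\leq l\leq J,\ 1\leq i\leq m),\\
&c-\textstyle\sum_{l,i}y_{li}o_i=\sum_{i=1}^m\alpha_io_i,\\
&[e\in\Gamma]\leq c_e\leq[e\in\Gamma]\,2^n\max M&&(e\in E),\\
&\text{the equations~\eqref{flow}.}
\end{aligned}\right.
\end{equation}

We claim that~\eqref{ILP} is solvable iff some assignment $\sigma$ of rank $n$
follows $\theta$ and has $c(\sigma)$ fitting the frame. Given such a $\sigma$,
take $c=c(\sigma)$; its coordinates are at most $2^n\max M$. For the first
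occurrence $\gamma_l$ of each special type, let $y_{li}$ be the number of words
of this type sent to $i$. Put $y_{li}=0$ for the repeated entries. This solves
the system.

Conversely, take a solution. By the first line, every word of ordinary type has
a winner; send the word to it. By the next two lines, the words of each special
type can be distributed among the available options according to the numbers
$y_{li}$. The fourth line says that the resulting assignment has $c(\sigma)=c$.
The last two lines say that $c$ fits the frame. This proves the claim.

By Propositions~\ref{assign} and~\ref{threshold}, $\mathcal A$ accepts a word of
$F_M$ of rank $n$ iff~\eqref{ILP} is solvable for some frame and some table.

The system has polynomial size, and the coefficients of its unknowns depend
neither on $\kappa$ nor on $n$. Since $2^n=\sum_g\nu_n(g)$, all its free terms
are integer linear functions of $(\nu_n,1)$. The coefficient of $\nu_n(g)$ in
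each of them is computed from $\kappa$ and $g$ in polynomial time. Slack
variables bring the system to the form stated in the lemma. If $\kappa$ does not
encode a frame and a table, choose $H_\kappa$ so that the first equation reads
$0=1$. The lemma is proved.

\section{Reduction of the SIHP to the CHP}\label{toCHP}

In view of Theorem~\ref{main} and Proposition~\ref{easy}, Theorem~\ref{CHPthm}
follows from the next lemma.

\begin{lemma}\label{cones}
The \textup{SIHP} is $m$-reducible to the \textup{CHP} in time $2^{2^{\poly}}$.
The resulting instance has polynomially many affine functions.
\end{lemma}

We follow the plan of \cite{TV}: split the cone into simplicial pieces, then
remove congruences by periodicity. Such decompositions go back to \cite{GS}; see
\cite{CH} for quantitative versions. We include a short proof of the bound that
we need.

Assume the form of Proposition~\ref{normal}. Then $\Delta=2^dd!$ bounds the
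absolute values of all minors of the matrix $(v_{ij})$.

\begin{prop}\label{simplicial}
The cone $\NN(v_1,\dots,v_r)$ is the union of the sets $u+\NN(v_i:i\in I)$,
where the vectors $v_i$, $i\in I$, are linearly independent and
$u=\sum_{i\notin I}a_iv_i$ with integers $0\leq a_i<\Delta$.
\end{prop}
\begin{proof}
All these sets lie in the cone. For a point $b$ of the cone, take the
lexicographically least $a\in\NN^r$ with $b=\sum_ia_iv_i$, and put
$I=\{i:a_i\geq\Delta\}$. Suppose that the $v_i$, $i\in I$, are dependent. By
Cramer's rule there is a nonzero integer vector $z$ supported on $I$ with
$\sum_iz_iv_i=0$ and $|z_i|\leq\Delta$. Then both $a+z$ and $a-z$ lie in $\NN^r$
and represent $b$. One of them precedes $a$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\textup{\ref{cones}}]
Proposition~\ref{simplicial} gives at most $(2\Delta)^r=2^{\poly}$ pieces. Fix a
piece $u+\NN(v_i:i\in I)$. Choose a nonzero minor of order $|I|$ of its
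generators, and let $q\leq\Delta$ be its absolute value ($q=1$ if $I$ is empty).
Cramer's rule gives affine functions $\varphi_i$ with integer coefficients such
that $b\in\ZZ^d$ lies in the piece iff
$$
q(b-u)=\sum_{i\in I}\varphi_i(b)v_i,\qquad
\varphi_i(b)\geq0,\qquad\varphi_i(b)\equiv0\pmod q\qquad(i\in I).
$$
The first two conditions amount to at most $3d$ inequalities $\psi(b)\geq0$ with
integer affine $\psi$. At integer points they are equivalent to $\psi(b)+1>0$.
Adding inequalities $1>0$, we get exactly $3d$ strict inequalities.

Let $D=2^k$ be the order of $\Phi$. By iterating $\Phi$ modulo $q$ we find a
preperiod $n_0$ and a period $T$ of the sequence $\Phi^nx_0\bmod q$, with
$n_0+T\leq q^D$. So the set of $n$ for which $b=H\Phi^nx_0$ satisfies the
congruences is a union of at most $q^D$ progressions $n_1+T'\NN$. Here
$n_1<q^D$ and $T'\in\{0,T\}$. For each progression form the system with the
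matrix $\Phi^{T'}\oplus1$ and the initial vector $(\Phi^{n_1}x_0,1)$, whose $3d$
outputs are the left-hand sides of the strict inequalities.

The given instance of the SIHP is positive iff, for one of the systems obtained
from all the pieces, all outputs are positive at some time. If there are no such
systems, return a fixed negative instance. Otherwise combine them by
Proposition~\ref{interleave} and prescribe the sign pattern $(+1,\dots,+1)$.
Since $q^D\leq2^{2^{\poly}}$, the number of systems, the lengths of their entries
and the running time are all at most $2^{2^{\poly}}$.
\end{proof}

\begin{remark}
The second exponential comes only from the period modulo $q$. We do not know
whether it can be avoided. By Theorem~\ref{NEXPthm}, a polynomial reduction of
$P_\BB$-realizability to the CHP itself would make the CHP NEXP-hard.
\end{remark}

\section{Decidable variants of the realizability problem}\label{variants}

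Theorem~\ref{main} covers the finite sets of multiplicities that omit $0$. We
now treat the other ultimately periodic sets. Some restriction on $M$ is needed
for decidability, because for $k\geq1$ the word $\#(0\#1\#)^k$ lies in $F_M$ iff
$k\in M$.

\begin{theorem}\label{decid}
Let $M\subseteq\NN$ be ultimately periodic. If $0\in M$ or $M$ is infinite, then
the $F_M$-realizability problem is decidable.
\end{theorem}

Write $kM$ for the set of sums of $k$ elements of $M$, with $0M=\{0\}$. In both
cases of the theorem these sets are eventually monotone along arithmetic
progressions. For $0\in M$ this is clear, as $kM\subseteq(k+1)M$. In the other
case the inclusion is reversed.

\begin{prop}\label{sumsets}
Let $M$ be infinite and ultimately periodic, with $0\notin M$. There are $B_0$
and $\pi\geq1$ such that $(k+\pi)M\subseteq kM$ for all $k\geq B_0$.
\end{prop}
\begin{proof}
Choose $\rho\geq1$ and $l\in M$ such that $x+\rho\in M$ whenever $x\in M$ and
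$x\geq l$. Put $\pi=\rho\cdot l!$ and $B_0=(\rho+l^2)\pi$. Consider a sum of
$k+\pi$ elements of $M$ with $k\geq B_0$.

Suppose that some summand is at least $l$, and set it aside. Among the other
summands there are $\pi$ that are congruent modulo $\rho$. Their sum is divisible
by $\rho$. Delete them and add their sum to the summand set aside, which stays in
$M$.

Otherwise some value $x<l$ occurs at least $l\pi$ times. Replacing $l$ copies of
$x$ by $x$ copies of $l$ preserves the sum and lowers the number of summands by
$l-x$. Do this $\pi/(l-x)$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{decid}}]
We use the types and the vectors $\nu_n$ of Section~\ref{up}. We also use two
classical facts: the Parikh image of a regular language is effectively definable
in Presburger arithmetic \cite{Parikh,GS66}, and this arithmetic is decidable.

The nonempty sequences $g_1,\dots,g_N\in G$ for which the relation
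$f(\#)g_1f(\#)\cdots g_Nf(\#)$ meets $Q_s\times Q_a$ form a regular language over
the alphabet $G$. Let $\mathcal C\subseteq\NN^G$ be its Parikh image, and put
$$
U=\{\nu\in\NN^G:\ \text{some $c\in\mathcal C$ has $c_g\in\nu(g)M$ for all
$g\in G$}\}.
$$
Acceptance of a block word depends only on the types of its blocks. Hence the
automaton accepts a word of $F_M$ of rank $n$ iff $\nu_n\in U$. The set
$\{(k,c):c\in kM\}$ is the Parikh image of the regular language
$\{ab^j:j\in M\}^*$. So we can construct a Presburger formula for $U$.

For $x,y\in\NN$ write $x\sim_{B,\pi}y$ if $x=y$, or if $x,y\geq B$ and
$x\equiv y\pmod\pi$. Extend this relation to $\NN^G$ coordinatewise. It has
finitely many classes. We claim that $U$ is a union of classes of $\sim_{B,\pi}$
for some $B$ and $\pi$.

If $0\in M$, take $B_0=0$ and $\pi=1$. Otherwise take $B_0$ and $\pi$ from
Proposition~\ref{sumsets}. Each class of $\sim_{B_0,\pi}$ has the form
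$\xi+\pi\NN^J$ for some $J\subseteq G$, where $\xi_g<B_0+\pi$ for all $g$. The
set $\{y\in\NN^J:\xi+\pi y\in U\}$ is upward closed in the first case and
downward closed in the second. By Dickson's lemma an upward closed subset of
$\NN^J$ has finitely many minimal elements. Applying this to the set or to its
complement, we see that membership depends only on the numbers $\min(y_g,B')$
for some $B'$. One $B'$ serves all the classes. Then $B=B_0+\pi(B'+1)$ satisfies
the claim.

For given $B$ and $\pi$ the claim is a Presburger sentence. So the algorithm can
find a suitable pair by exhaustive search. The relation $\sim_{B,\pi}$ is
compatible with addition, and the matrix $\Psi$ in~\eqref{Psi} has entries in
$\NN$. Therefore the class of $\nu_n$ determines the class of $\nu_{n+1}$. The
algorithm computes $\nu_1,\nu_2,\dots$ until a class repeats, and answers `yes'
iff one of the computed vectors lies in $U$.
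\end{proof}

Theorems~\ref{main} and~\ref{decid} together cover all nonempty ultimately
periodic sets $M$. Each of the corresponding realizability problems is either
decidable or polynomially $m$-equivalent to the $P_\BB$-realizability problem.

\end{document}
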